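# A short proof of the Jackson theorem for convex polynomial approximation on the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondarenko, Prymak and Shevchuk recently proved that a continuous convex function $f$ on the unit ball of $\mathbb R^d$ can be approximated within $C_d\,\omega_2(f,1/n)$ by a polynomial of degree at most $n$ that is convex on $\mathbb R^d$. We give a short, self-contained proof. By restricting functions to ellipses centred at the origin, we reduce each step to an elementary fact about functions of one variable. The argument proves a stronger estimate, of Ditzian–Totik type.

## 1. Introduction

Let $B$ be the closed unit ball of $\mathbb R^d$, $d\ge1$, and let $\|f\|=\max_B|f|$. Let $\mathcal P_n$ be the space of polynomials of total degree at most $n$, and put
$$
\omega_2(f,t)=\sup\{|f(x+u)-2f(x)+f(x-u)|:\ |u|\le t,\ x\pm u\in B\}.
$$
The letters $c,C$ denote positive constants depending only on $d$.

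Shvedov proved a Jackson estimate with $\omega_2$ for convex polynomial approximation on an interval [7]. Leviatan [6] sharpened it to the second Ditzian–Totik modulus. In several variables, Shvedov [8] obtained an estimate with the first modulus on convex bodies. The second-order estimate on the ball was proved in November 2026, and the proof in [2] is the only one I know of.

**Theorem 1** (Bondarenko, Prymak and Shevchuk [2]). *For every convex $f\in C(B)$ and every $n\ge1$ there is $P\in\mathcal P_n$, convex on $\mathbb R^d$, such that $\|f-P\|\le C\,\omega_2(f,1/n)$.*

By an *ellipse in $B$* we mean a curve
$$
\gamma(\theta)=x\cos\theta+u\sin\theta,\qquad \theta\in\mathbb R,
$$
whose image lies in $B$. Degenerate ellipses, such as those with $u=0$, are allowed. Define
$$
\Omega(f,t)=\sup\{|f(\gamma(\theta))-2f(\gamma(0))+f(\gamma(-\theta))|:\ |\theta|\le t,\ \gamma\text{ an ellipse in }B\}.
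$$
A shift of the parameter takes ellipses to ellipses. Hence $\Omega(f,t)$ is the supremum of the usual second moduli of the periodic functions $f\circ\gamma$, and it inherits their scaling property:
$$
\Omega(f,\lambda t)\le(1+\lambda)^2\,\Omega(f,t),\qquad\lambda>0. \tag{1}
$$
Related moduli, defined through rotations, are studied by Dai and Xu [4].

**Theorem 2.** *For every convex $f\in C(B)$ and every $n\ge1$ there is $P\in\mathcal P_n$, convex on $\mathbb R^d$, such that $\|f-P\|\le C\,\Omega(f,1/n)$.*

Theorem 2 implies Theorem 1 (Section 2) and gives better rates for some functions (Section 5). It appears to be new for $d\ge2$.

### What is borrowed and what is new

We keep the general plan of [2]: convolve on a sphere with a convex kernel, then add a radial polynomial. Radial corrections go back to Shvedov [8], and twice integrated Jackson kernels to Cao and Gonska [3]. The simplifications are as follows.

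1. **No smoothing.** We work with $f$ itself, and the error estimate is a single symmetrization. The $K$-functional lemma, the vector and matrix moments of the kernel, and the Hessian contraction estimate of [2] are not needed.
2. **No weighted operators.** In [2], convexity is derived from a weight-shifting differentiation identity for a family of operators on the ball. We observe instead that a chord of the ball lifts to a circle on the sphere. This reduces the question to $d=1$, where Green's formula settles it.
3. **One inequality controls the Hessian.** Since the approximant is convex on $B$, Bernstein's inequality on ellipses, followed by Markov's inequality, bounds its whole Hessian. We do not split the approximant or compute mixed derivatives.
4. **One auxiliary polynomial.** A single univariate polynomial, independent of $d$, supplies both the kernel and the correction. Its lower bounds follow from Markov's inequality, with no asymptotic analysis.

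### Classical tools

Let $T_N$ be the Chebyshev polynomial, $T_N(\cos\theta)=\cos N\theta$. We use three textbook inequalities (see [5]). Here $p$ is a univariate algebraic polynomial and $g$ is a trigonometric polynomial, both of degree at most $N$.

- **Markov:** $\max_{[-r,r]}|p'|\le N^2r^{-1}\max_{[-r,r]}|p|$ for $r>0$.
- **Chebyshev:** $|p(r)|\le T_N(r)\max_{[-1,1]}|p|$ for $r\ge1$.
- **Bernstein:** $\|g'\|_\infty\le N\|g\|_\infty$.

## 2. Theorem 2 implies Theorem 1

Adding an affine function affects neither convexity nor $\omega_2$. After subtracting a supporting affine function at the origin, we may therefore assume in Theorem 1 that $f\ge f(0)=0$. It then suffices to prove the following lemma.

**Lemma 3.** *If $f\in C(B)$ is convex and $f\ge f(0)=0$, then $\Omega(f,1/n)\le3\,\omega_2(f,1/n)$ for every integer $n\ge1$.*

*Proof.* Put $\omega=\omega_2(f,1/n)$. Fix an ellipse $\gamma(\theta)=x\cos\theta+u\sin\theta$ in $B$, so that $|x|,|u|\le1$. Let $\varphi(s)=f(sx)$ for $|s|\le1$.

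The increment $\varphi(\frac{j+1}n)-\varphi(\frac jn)$ is nonpositive for $j=-1$, and it grows by at most $\omega$ when $j$ increases by one. Hence $\varphi(1)-\varphi(1-\frac1n)\le n\omega$. A supporting line $L$ of $\varphi$ at $1-\frac1n$ therefore has slope at most $n^2\omega$.

The function $\varphi-L$ is nonnegative and vanishes at $1-\frac1n$. Its second difference there, with step $\frac1n$, gives $\varphi(1)-L(1)\le\omega$. Thus, for $|\theta|\le1/n$,
$$
0\le\varphi(1)-\varphi(\cos\theta)\le\omega+L(1)-L(\cos\theta)\le\omega+(1-\cos\theta)n^2\omega\le\tfrac32\omega .
$$
Now $f(\gamma(\theta))-2f(x)+f(\gamma(-\theta))$ equals
$$
\bigl[f(\gamma(\theta))-2f(x\cos\theta)+f(\gamma(-\theta))\bigr]-2\bigl[\varphi(1)-\varphi(\cos\theta)\bigr].
$$
The first bracket is an ordinary second difference with step $u\sin\theta$, so it lies in $[0,\omega]$. The whole expression therefore lies in $[-3\omega,\omega]$. ∎

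## 3. Two lemmas in one variable

The first lemma is known. To my knowledge it is due to Beatson, and it underlies [3]. A closely related differentiation formula is [1, Theorem 4.1]. We include a proof.

**Lemma 4.** *If $g,h\in C[-1,1]$ are convex, then so is the function $H$ on $[-1,1]$ defined by*
$$
H(\cos t)=\int_0^{2\pi}g(\cos(\phi-t))\,h(\cos\phi)\,d\phi,\qquad0\le t\le\pi .
$$

*Proof.* By uniform approximation, for instance with Bernstein polynomials, we may assume that $g$ and $h$ are smooth. For $0<R\le1$ put
$$
I_R[g,h](\cos t)=\int_0^{2\pi}g(R\cos(\phi-t))\,h(R\cos\phi)\,d\phi .
$$
Let $G(z)=g(z_1\cos t+z_2\sin t)$ for $z$ in the unit disc. On the circle $z=(R\cos\phi,R\sin\phi)$ we have $\partial_tG=-\partial_\phi G$. By Green's formula,
$$
\frac d{dt}I_R[g,h](\cos t)=-\oint_{|z|=R}h(z_1)\,dG
=-\sin t\iint_{|z|\le R}g'(z_1\cos t+z_2\sin t)\,h'(z_1)\,dz .
$$
In polar coordinates this says that $I_R[g,h]'=\int_0^RI_s[g',h']\,s\,ds$ on $(-1,1)$. Applying this identity twice gives
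$$
H''=\int_0^1\!\int_0^RI_s[g'',h'']\,s\,ds\,R\,dR\ge0 .\qquad∎
$$

For $m\ge1$ let $U=T_m'/m$, so that $U(\cos\theta)=\sin m\theta/\sin\theta$. Define the polynomial $\psi_m$ by
$$
\psi_m''=m^{-2}\,U^6\,T_m^2,\qquad\psi_m(0)=\psi_m'(0)=0 .
$$
It is even, nonnegative and convex on $\mathbb R$, and its degree is less than $8m$.

**Lemma 5.** *The polynomial $\psi=\psi_m$ has the following properties.*

*(a) $\psi(t)\le\dfrac4{1+m^2(1-t)}$ for $0\le t\le1$.*

*(b) $\psi''(r)\ge m^4T_m(r)$ and $\dfrac{\psi'(r)}r\ge\dfrac{m^2}{64}T_m(r)$ for $r\ge1$.*

*(c) $\psi(t)\ge2^{-13}$ for $0\le1-t\le\dfrac1{128m^2}$.*

*Proof.* (a) On $[0,1]$ we have $T_m^2\le1$, $U^2\le m^2$ and $(1-t)U^2\le(1-t^2)U^2\le1$. Hence $(m^{-2}+1-t)U^2\le2$, and so
$$
\psi''(t)\le8m^{-2}(m^{-2}+1-t)^{-3}.
$$
Integrating twice from $0$ gives (a).

(b) For $r\ge1$ we have $U(r)\ge m$ and $T_m(r)\ge1$, which gives the first inequality. Since $\psi'$ is odd and increasing, Markov's inequality on $[-r,r]$ gives $\psi''(r)\le64m^2\psi'(r)/r$. This proves the second.

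(c) By (b) and Markov's inequality, $m^2/64\le\psi'(1)\le64m^2\psi(1)$. For the stated $t$, convexity then gives
$$
\psi(t)\ge\psi(1)-(1-t)\psi'(1)\ge\tfrac12\psi(1)\ge2^{-13}.\qquad∎
$$

## 4. Proof of Theorem 2

The ellipses $\gamma(\theta)=x\cos\theta$ show that $\|f-f(0)\|\le\frac12\Omega(f,\pi/2)$. By (1), the constant $P=f(0)$ therefore works for $n<64(d+1)$. For $n\ge64(d+1)$, put
$$
m=\Bigl\lfloor\frac n{64(d+1)}\Bigr\rfloor,\qquad N=8(d+1)m .
$$
Then $8N\le n\le Cm$.

### Step 1. The polynomial $q$

Let $\sigma$ be the surface measure on the unit sphere $S^d\subset\mathbb R^{d+1}$. Write points of $S^d$ as $Y=(y,y_{d+1})$ with $y\in B$, and lift $x\in B$ to $X=(x,\sqrt{1-|x|^2})\in S^d$. Define
$$
K(t)=\psi_m\Bigl(\frac{1+t}2\Bigr)^{d+1},\qquad
q(x)=\frac1Z\int_{S^d}K(X\cdot Y)\,f(y)\,d\sigma(Y),
$$
where $Z=\int_{S^d}K(X\cdot Y)\,d\sigma(Y)$ is positive and independent of $X$.

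The polynomial $K$ has degree at most $N$. As a power of a nonnegative convex function, it is nonnegative and convex.

Expand $K\bigl(x\cdot y+\sqrt{1-|x|^2}\,y_{d+1}\bigr)$ in powers of $y_{d+1}$. The odd powers integrate to zero, so $q\in\mathcal P_N$.

### Step 2. The polynomial $q$ is convex on $B$

The construction commutes with orthogonal maps of $\mathbb R^d$, so it suffices to consider a chord parallel to the last coordinate axis. The points of such a chord and their lifts are
$$
x=(x',r\cos t),\qquad X=(x',r\cos t,r\sin t),\qquad0\le t\le\pi,
$$
where $x'\in\mathbb R^{d-1}$ and $r=\sqrt{1-|x'|^2}$ are fixed. (For $d=1$, primed variables are absent.)

Let $y'$ denote the first $d-1$ coordinates of $Y$, and let $\rho=\sqrt{1-|y'|^2}$. Since $\sigma$ is invariant under rotations of the last two coordinates,
$$
q(x',r\cos t)=\frac1{2\pi Z}\int_{S^d}\int_0^{2\pi}K\bigl(x'\cdot y'+r\rho\cos(\phi-t)\bigr)\,f(y',\rho\cos\phi)\,d\phi\,d\sigma(Y).
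$$
Apply Lemma 4 with $g(s)=K(x'\cdot y'+r\rho s)$ and $h(s)=f(y',\rho s)$. It shows that the inner integral is a convex function of $\cos t$. Hence $q$ is convex on the chord.

### Step 3. The error

Write $Y=X\cos\theta+V\sin\theta$, with $0\le\theta\le\pi$ and $V$ a unit vector orthogonal to $X$. The orthogonal map
$$
Y\mapsto Y^*=2(X\cdot Y)X-Y=X\cos\theta-V\sin\theta
$$
preserves $\sigma$ and $X\cdot Y$. The great circle through $X$ and $V$ projects to an ellipse $\gamma$ in $B$ with $\gamma(0)=x$, $\gamma(\theta)=y$ and $\gamma(-\theta)=y^*$. By (1) and polar coordinates on $S^d$,
$$
\begin{aligned}
|q(x)-f(x)|&=\frac1{2Z}\left|\int_{S^d}K(X\cdot Y)\bigl(f(y)-2f(x)+f(y^*)\bigr)\,d\sigma(Y)\right|\\
&\le\Omega(f,1/m)\,\frac{\int_0^\pi(1+m\theta)^2K(\cos\theta)\sin^{d-1}\theta\,d\theta}{\int_0^\pi K(\cos\theta)\sin^{d-1}\theta\,d\theta}.
\end{aligned}
$$

Note that $K(\cos\theta)=\psi_m\bigl(1-\sin^2\frac\theta2\bigr)^{d+1}$. By Lemma 5(a), $K(\cos\theta)\le C(1+m\theta)^{-2d-2}$. So the numerator is at most
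$$
C\int_0^\infty(1+m\theta)^{-2d}\,\theta^{d-1}\,d\theta\le Cm^{-d}.
$$
By Lemma 5(c), $K(\cos\theta)\ge c$ for $0\le\theta\le1/(6m)$. So the denominator is at least $cm^{-d}$. Therefore
$$
\|f-q\|\le C\,\Omega(f,1/m). \tag{2}
$$

### Step 4. The Hessian of $q$

Put $\varepsilon=\Omega(q,1/N)$. By (2),
$$
\varepsilon\le\Omega(f,1/N)+4\|f-q\|\le C\,\Omega(f,1/m). \tag{3}
$$
Let $\gamma(\theta)=x\cos\theta+u\sin\theta$ be an ellipse in $B$. Then $g=q\circ\gamma$ is a trigonometric polynomial of degree at most $N$, and its second differences with step $1/N$ are at most $\varepsilon$ in absolute value. Taylor's formula and Bernstein's inequality give
$$
\|g''\|_\infty\le N^2\varepsilon+\frac{\|g^{(4)}\|_\infty}{12N^2}\le N^2\varepsilon+\frac{\|g''\|_\infty}{12}.
$$
In particular $|g''(0)|\le M:=2N^2\varepsilon$. Writing $D_u=u\cdot\nabla$, this reads
$$
|D_u^2q(x)-x\cdot\nabla q(x)|\le M. \tag{4}
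$$

Fix a unit vector $e$, and let $-1\le s\le1$. We draw three conclusions from (4).

- Taking $u=0$ gives $|x\cdot\nabla q(x)|\le M$ for all $x\in B$.
- Taking $x=se$ and a unit vector $u\perp e$ then gives $D_u^2q(se)\le2M$.
- The polynomial $s\mapsto D_eq(se)$ is monotone on $[-1,1]$ by Step 2, and its absolute value at $s=\pm1$ is at most $M$. Markov's inequality gives $D_e^2q(se)\le N^2M$.

Write an arbitrary vector as $v=ae+w$ with $w\perp e$. The Hessian of $q$ is positive semidefinite on $B$, so
$$
0\le D_v^2q(se)\le2a^2D_e^2q(se)+2D_w^2q(se)\le8\varepsilon\,(N^4a^2+N^2|w|^2).
$$
Chebyshev's inequality, applied to the polynomial $s\mapsto D_v^2q(se)$, yields
$$
|D_v^2q(re)|\le8\varepsilon\,T_N(r)\,(N^4a^2+N^2|w|^2),\qquad r\ge1. \tag{5}
$$

### Step 5. The correction

Let $W(x)=\psi_N(|x|)$. Since $\psi_N$ is even and convex, $W$ belongs to $\mathcal P_{8N}$ and is convex on $\mathbb R^d$. By Lemma 5(a), $\|W\|\le4$. By Lemma 5(b), for $r\ge1$,
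$$
D_v^2W(re)=\psi_N''(r)\,a^2+\frac{\psi_N'(r)}r\,|w|^2\ge\frac1{64}\,T_N(r)\,(N^4a^2+N^2|w|^2). \tag{6}
$$
Put
$$
P=q+512\,\varepsilon\,W\in\mathcal P_n .
$$
The Hessian of $P$ is positive semidefinite on $B$ by Step 2, and outside $B$ by (5) and (6). Hence $P$ is convex on $\mathbb R^d$. Finally, by (2), (3) and (1),
$$
\|f-P\|\le\|f-q\|+2048\,\varepsilon\le C\,\Omega(f,1/m)\le C\,\Omega(f,1/n).
$$
This proves Theorem 2, and with it Theorem 1. ∎

## 5. What the stronger estimate adds

**An example.** Let $f(x)=-\sqrt{1-|x|^2}$. The second difference at the points $e$, $(1-t)e$, $(1-2t)e$, where $|e|=1$, shows that $\omega_2(f,t)\ge c\sqrt t$ for $0<t\le1$. So Theorem 1 gives no better rate than $n^{-1/2}$.

On an ellipse in $B$ with semi-axes $\alpha,\beta\in[0,1]$, after a shift of the parameter,
$$
f(\gamma(\theta))=-\Bigl|\bigl(\sqrt{1-\alpha^2}\cos\theta,\ \sqrt{1-\beta^2}\sin\theta\bigr)\Bigr| .
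$$
This function is $1$-Lipschitz in $\theta$. Hence $\Omega(f,t)\le2t$, and Theorem 2 gives the rate $n^{-1}$.

**Comparison with unconstrained approximation.** Let $E_n(f)=\inf_{p\in\mathcal P_n}\|f-p\|$. Let $E_n^{\rm conv}(f)$ be the same infimum taken over polynomials convex on $\mathbb R^d$.

**Corollary 6.** *For every convex $f\in C(B)$ and every $n\ge1$,*
$$
E_n^{\rm conv}(f)\le\frac C{n^2}\sum_{k=0}^n(k+1)E_k(f).
$$
*In particular, for $0<\alpha<2$, we have $E_n^{\rm conv}(f)=O(n^{-\alpha})$ if and only if $E_n(f)=O(n^{-\alpha})$.*

*Proof.* The classical inverse theorem [5, Chapter 7, §3] states that every continuous $2\pi$-periodic function $g$ satisfies
$$
\omega_2(g,1/n)\le Cn^{-2}\sum_{k=0}^n(k+1)E_k^*(g),
$$
where $E_k^*$ is the error of best uniform approximation by trigonometric polynomials of degree at most $k$. For every ellipse $\gamma$ in $B$ we have $E_k^*(f\circ\gamma)\le E_k(f)$. Take the supremum over $\gamma$ and apply Theorem 2. ∎
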